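\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}
\title{Half-turns and non-degeneracy for pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zentner showed that the traceless $SU(2)$ representations of a pretzel knot $P(p,q,r)$ with $p,q,r$ pairwise coprime are all non-degenerate. We give a short proof that treats all representations at once. A non-zero twisted cohomology class yields three lines in Euclidean space, these lines must bound a triangle, and the angle sum of this triangle contradicts coprimality.
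\end{abstract}
\maketitle

\section{Introduction}
Fix a knot $K\subset S^3$ with group $G(K)$ and meridian $m$, and identify $SU(2)$ with the unit quaternions. Kronheimer and Mrowka's instanton knot homology \cite{KM} is built on the space
\[
R(K;\qi)=\{\rho\in\Hom(G(K),SU(2)) \mid \rho(m)\text{ is purely imaginary}\}.
\]
Since $\rho(m)^2=-1$, each such $\rho$ descends to the group
\[
\Gamma=G(K)_{m,\qi}=(G(K)\times\Z/2)\big/\langle\!\langle m^2\cdot(-1)\rangle\!\rangle ,
\]
where the generator $-1$ of $\Z/2$ is sent to $-1\in SU(2)$. One calls $\rho$ \emph{non-degenerate} if $H^1(\Gamma;\su(2)_\rho)=0$, the coefficients being twisted by the adjoint action. The purpose of this note is a simple proof of the following result.

\begin{theorem}[{Zentner \cite[Theorem 5.9]{Z}}]\label{main}
If $K=P(p,q,r)$ is a pretzel knot with $p,q,r$ pairwise coprime, then $H^1(G(K)_{m,\qi};\su(2)_\rho)=0$ for every $\rho\in R(K;\qi)$.
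\end{theorem}

In Section \ref{presentation} we derive a presentation of $\Gamma$, and Section \ref{arithmetic} records an observation about the angles of a triangle. The theorem is proved in Section \ref{nondeg}, using only these two facts and elementary Euclidean geometry. Section \ref{space} is not needed for the theorem. There we reprove the other principal result of \cite{Z}, which describes $R(K;\qi)$ and shows that it contains representations that are not binary dihedral. We also determine how far the coprimality hypothesis can be relaxed.

\subsection{Relation to the original proof}
Zentner first classifies the representations, and then deals separately with the abelian ones, the non-abelian binary dihedral ones, and the rest. The second case requires an analysis of the operators $1+\Ad_g+\dots+\Ad_g^{p-1}$, and the third requires in addition a rank computation for a $9\times 9$ block matrix. We use no classification, no such operators and no dimension count.

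Two of our steps have ancestors in his treatment of the binary dihedral case: the cyclic sum in Proposition \ref{lines} corresponds to the one in \cite[Proposition 5.4]{Z}, and the divisibility argument in Lemma \ref{triangle} to the one in \cite[Proposition 4.2]{Z}. Our contribution is to show that, once a cocycle is viewed as three lines in space, these two steps apply to every representation and finish the proof.

\subsection{Parallels with Seifert fibred spaces}
The group $\Gamma/\{\pm1\}$ contains the fundamental group of the double branched cover of $K$ with index two, and this cover is Seifert fibred. Non-degeneracy can therefore also be approached through the representation theory of Seifert fibred spaces, which goes back to Fintushel and Stern \cite{FS}. Poudel and Saveliev \cite{PS} study Montesinos knots in this way, distinguishing the trivial, reducible and irreducible representations of the cover.

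For Seifert fibred rational homology spheres over $S^2$ with three exceptional fibres, Detcherry, Kalfagianni and Sikora \cite{DKS} prove that the $SL_2(\mathbb C)$ character scheme is reduced when the multiplicities are \emph{weakly coprime}, meaning that one of them is coprime to the other two. Detcherry \cite{D} shows that reducedness fails exactly at the so-called exceptional abelian characters; see \cite{KaM} for an earlier example over $S^2(3,3,3)$. The admissible triangles below are the counterpart of these characters, and the condition in Proposition \ref{sharp} is that of \cite{DKS}. None of these results is used here.

\subsection{Relation to affine actions}
The interpretation of cocycles as affine isometric actions is standard \cite[Chapter 2]{BHV}. For knot groups and Euclidean $3$-space it appears, for example, in the work of Hilden, Lozano and Montesinos \cite{HLM}. It is classical that a product of two half-turns is a screw motion along the common perpendicular of their axes. The plan of finding a global fixed point by first intersecting fixed sets in pairs is familiar from Serre's work on trees \cite[I.6.5]{Se}.

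\section{A presentation for pretzel knots}\label{presentation}
From now on $K=P(p,q,r)$ is a knot, which means that at most one of $p,q,r$ is even. It follows that
\[
D=pq+qr+rp
\]
is odd, and in particular non-zero. We write $(p_1,p_2,p_3)=(p,q,r)$ and read indices modulo $3$. We may permute $p,q,r$ cyclically whenever convenient. The following presentation is that of \cite[Section 3]{Z}; we include a derivation.

\begin{prop}\label{group}
The group $\Gamma$ is generated by meridians $s_1,s_2,s_3$ and the central element $-1$, with defining relations $(-1)^2=1$, $s_i^2=-1$ and
\[
(s_1s_2)^p=(s_2s_3)^q=(s_3s_1)^r .
\]
\end{prop}

\begin{proof}
The standard diagram has three columns, the $i$-th with $p_i$ half twists. At the top and at the bottom, the right end of column $i$ is joined to the left end of column $i+1$. Choose meridians as if all strands in the columns pointed downwards, so that column $i$ starts with a pair $(s_i,s_{i+1}^{-1})$. The Wirtinger relation at a crossing replaces a pair $(a,b)$ by $(aba^{-1},a)$, or performs the inverse operation, according to the sign of $p_i$. If column $i$ ends with $(u_i,v_i)$, the remaining relations of $G(K)$ are $v_iu_{i+1}=1$.

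Passing to $\Gamma$ amounts to adjoining $-1$ and imposing $s_i^2=-1$, after which every meridian has square $-1$. Then $(aba^{-1},a)=(wa,wb)$ with $w=ab^{-1}$, and the new pair has the same $w$. Hence $(u_i,v_i)=(w_i^{p_i}s_i,\,w_i^{p_i}s_{i+1}^{-1})$ with $w_i=s_is_{i+1}$. As $s_i^{-1}w_is_i=s_{i+1}s_i=w_i^{-1}$, we obtain $v_iu_{i+1}=w_i^{p_i}w_{i+1}^{-p_{i+1}}$.
\end{proof}

\section{An arithmetic property of triangles}\label{arithmetic}
Suppose $pqr\neq0$. We call a Euclidean triangle \emph{admissible} if its interior angles $\theta_1,\theta_2,\theta_3\in(0,\pi)$ satisfy $p_i\theta_i\in\pi\Z$ for each $i$.

\begin{lemma}\label{triangle}
If one of $p,q,r$ is coprime to the other two, there is no admissible triangle.
\end{lemma}

\begin{proof}
Say $r$ is coprime to $pq$. In an admissible triangle, both $r\theta_3$ and $pq\,\theta_3=pq(\pi-\theta_1-\theta_2)$ lie in $\pi\Z$. Hence $\theta_3\in\pi\Z$, which is impossible.
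\end{proof}

\section{Non-degeneracy}\label{nondeg}
We regard $\su(2)$ as Euclidean $3$-space. A \emph{half-turn} is a rotation through $\pi$ about an affine line. A cocycle at $\rho$ is a map $\xi\colon\Gamma\to\su(2)$ with $\xi(gg')=\xi(g)+\Ad_{\rho(g)}\xi(g')$. This identity says exactly that
\begin{equation}\label{action}
g\cdot x=\Ad_{\rho(g)}x+\xi(g)
\end{equation}
defines an action of $\Gamma$ by isometries. The cocycle is a coboundary, that is, $\xi(g)=\zeta-\Ad_{\rho(g)}\zeta$ for some $\zeta$ and all $g$, exactly when this action has a fixed point $\zeta$.

\begin{lemma}\label{axes}
For any $\rho\in R(K;\qi)$ and any cocycle $\xi$ at $\rho$, the generators $s_i$ act in \eqref{action} as half-turns $\sigma_i$ about lines $\ell_i$, and
\begin{equation}\label{relation}
(\sigma_1\sigma_2)^p=(\sigma_2\sigma_3)^q=(\sigma_3\sigma_1)^r .
\end{equation}
The cocycle is a coboundary if and only if $\ell_1,\ell_2,\ell_3$ have a common point.
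\end{lemma}

\begin{proof}
The element $-1$ acts as a translation whose square is the identity, so it acts trivially. Thus $s_i$ acts as an involution $\sigma_i$, which fixes the midpoint of $0$ and $\sigma_i(0)$. Its linear part $\Ad_{\rho(s_i)}$ is a rotation through $\pi$, so $\sigma_i$ is a half-turn. The rest follows from Proposition \ref{group}.
\end{proof}

\begin{prop}\label{lines}
Suppose $pqr\ne0$, and let $\sigma_i$ be half-turns about lines $\ell_i$ satisfying \eqref{relation}. Then the three lines either have a common point or bound an admissible triangle.
\end{prop}

\begin{proof}
Let $h$ be the isometry in \eqref{relation}. Choose $x_i\in\ell_i$ and $y_i\in\ell_{i+1}$ at minimal distance. The vector $d_i=x_i-y_i$ is perpendicular to both lines, so $\sigma_i$ and $\sigma_{i+1}$ act on $x_i+\R d_i$ as the point reflections in $x_i$ and $y_i$. Their product acts there as translation by $2d_i$, and therefore
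\begin{equation}\label{drift}
h^n(x_i)=x_i+2n\,p_id_i\qquad\text{for all } n\in\Z .
\end{equation}
The distance from $h^n(x_i)$ to $h^n(x_j)$ does not depend on $n$, so the three vectors $p_id_i$ are equal to a single vector $v$. This vector is perpendicular to all three lines, so $\langle v,\cdot\rangle$ takes a constant value $t_i$ on $\ell_i$. Now
\[
0=\sum_i (t_i-t_{i+1})=\sum_i\langle v,d_i\rangle=|v|^2\Big(\frac1p+\frac1q+\frac1r\Big)=|v|^2\,\frac{D}{pqr}.
\]
Since $D\neq0$, we get $v=0$. Thus $x_i\in\ell_i\cap\ell_{i+1}$, and $h$ fixes $x_i$ by \eqref{drift}.

If the lines have no common point, then $x_1,x_2,x_3$ are distinct and not collinear, and so form a triangle whose sides lie on the $\ell_i$. As $h$ fixes the vertices, it is the identity on the plane of the triangle. On this plane $\sigma_i$ is the reflection in $\ell_i$, so $\sigma_i\sigma_{i+1}$ is a rotation through twice the interior angle $\theta_i$ at $x_i$. Hence $p_i\theta_i\in\pi\Z$.
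\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{axes} we must show that the axes of any three half-turns satisfying \eqref{relation} have a common point. For $pqr\neq0$ this follows from Proposition \ref{lines} and Lemma \ref{triangle}. If one of $p,q,r$ is zero, the other two are $\pm1$, and \eqref{relation} gives $\sigma_1=\sigma_2=\sigma_3$.
\end{proof}

\section{The representation space of $P(p,q,r)$}\label{space}
In this section $pqr\neq0$. By Proposition \ref{group}, a point of $R(K;\qi)$ is the same as a triple of purely imaginary unit quaternions $z_i=\rho(s_i)$ for which $(z_iz_{i+1})^{p_i}$ is independent of $i$. If $\alpha_i$ denotes the angle between $z_i$ and $z_{i+1}$, then
\begin{equation}\label{product}
z_iz_{i+1}=-\cos\alpha_i+z_i\times z_{i+1},\qquad |z_i\times z_{i+1}|=\sin\alpha_i .
\end{equation}

A representation is \emph{binary dihedral} if it can be conjugated into $S^1\cup\qj S^1$, where $S^1$ is the circle of unit complex numbers. This happens exactly when the $z_i$ are linearly dependent. Indeed, dependent $z_i$ can be rotated into $\qj S^1$. Conversely, the $z_i$ are conjugate up to inversion within the image of $\rho$. So if this image lies in $S^1\cup\qj S^1$, then either all $z_i$ lie in $\qj S^1$ or all are $\pm\qi$.

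\begin{lemma}\label{signs}
Let $z_1,z_2,z_3$ be purely imaginary unit quaternions with $p_i\alpha_i\in\pi\Z$ for each $i$. Then some $\rho\in R(K;\qi)$ has $\rho(s_i)=\pm z_i$ for each $i$.
\end{lemma}

\begin{proof}
By \eqref{product}, each $\varepsilon_i=(z_iz_{i+1})^{p_i}$ is $\pm1$. We may assume $q$ and $r$ are odd. Negating $z_1$ changes $\varepsilon_3$ but not $\varepsilon_2$, so we can arrange $\varepsilon_2=\varepsilon_3$. Negating $z_3$ changes both of these but not $\varepsilon_1$, so we can make all three equal.
\end{proof}

For pairwise coprime $p,q,r$ the next statement is \cite[Proposition 6.1]{Z}. The count of binary dihedral classes is a case of a theorem of Klassen \cite{Kl}, as $|D|$ is the determinant of $K$. Zhang \cite{Zh} extended the existence statement to Montesinos knots with at least three tangles, and the device of choosing angles near $\pi/2$ is also used in \cite{SZ}.

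\begin{prop}\label{structure}
Let $K=P(p,q,r)$ be a knot with $|p|,|q|,|r|\geq2$. Then $R(K;\qi)$ is the disjoint union of one abelian conjugacy class, homeomorphic to $S^2$, and finitely many non-abelian classes, each homeomorphic to $\mathbb{RP}^3$. Exactly $(|D|-1)/2$ of the non-abelian classes are binary dihedral, and at least one is not.
\end{prop}

\begin{proof}
Since $G(K)$ abelianises to $\Z$, there is one abelian class, with stabiliser a circle. All other classes have stabiliser $\{\pm1\}$. The classes are compact, so it remains only to count them.

If the $z_i$ are dependent, conjugate so that $z_1=\qj$ and $z_2,z_3\in\qj S^1$. Such representations correspond bijectively, through $w_i=z_iz_{i+1}$, to the solutions in $(S^1)^3$ of
\[
w_1w_2w_3=-1,\qquad w_1^pw_2^{-q}=1,\qquad w_2^qw_3^{-r}=1 .
\]
The matrix of exponents has determinant $D$, so there are $|D|$ solutions. One of them is abelian. For the others, the only remaining freedom is conjugation by $\qj$, which identifies them in pairs.

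If the $z_i$ are independent, so are the vectors $z_i\times z_{i+1}$. By \eqref{product} the common value of the $(z_iz_{i+1})^{p_i}$ must then be $\pm1$, so $p_i\alpha_i\in\pi\Z$. This leaves finitely many triples of angles, each giving at most two classes.

Finally, put $\alpha_i=\pi\lfloor |p_i|/2\rfloor/|p_i|$. These three numbers lie in $[\pi/3,\pi/2]$, so each is less than the sum of the other two, and their sum is less than $2\pi$. They are therefore the side lengths of a spherical triangle with linearly independent vertices. Lemma \ref{signs} turns this triangle into a representation that is not binary dihedral.
\end{proof}

The argument of Section \ref{nondeg} also identifies the precise hypothesis for Theorem \ref{main}.

\begin{prop}\label{sharp}
Let $K=P(p,q,r)$ be a knot with $pqr\ne0$. Every $\rho\in R(K;\qi)$ is non-degenerate if and only if one of $p,q,r$ is coprime to the other two.
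\end{prop}

\begin{proof}
Sufficiency follows from Lemma \ref{axes}, Proposition \ref{lines} and Lemma \ref{triangle}. If the condition fails, we may assume that $a=\gcd(p,r)$ and $b=\gcd(q,r)$ both exceed $1$. They are odd, hence at least $3$, and so there is an admissible triangle with angles $\pi/a$, $\pi/b$ and $\pi-\pi/a-\pi/b$. The half-turns about its sides satisfy $(\sigma_i\sigma_{i+1})^{p_i}=1$, and define an action of $\Gamma$ without a fixed point. By Lemma \ref{signs}, applied to unit vectors along the sides, the linear part of this action is $\Ad_\rho$ for some $\rho\in R(K;\qi)$. Then $\xi(g)=g\cdot0$ is a cocycle at $\rho$ that is not a coboundary.
\end{proof}

\begin{example}
All representations in $R(P(3,3,5);\qi)$ are non-degenerate, although the parameters are not pairwise coprime. For $P(3,3,3)$, whose degeneracy was noted in \cite{Z}, the half-turns about the sides of an equilateral triangle give a non-zero cohomology class.
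\end{example}

\end{document}
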